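\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\eps}{\epsilon}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\FF}{\mathbb F}

\title{Decomposing the complete graph into\\ nearly optimal Ramsey $R(3,t)$ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Warnke showed that all but an $\eps$-fraction of the edges of $K_n$ can be split into triangle-free graphs with independence number at most $C_\eps\sqrt{n\log n}$, and they conjectured that no edges need to be left over. We prove their conjecture with the best constant known even for a single graph: $K_n$ decomposes into triangle-free graphs that each have independence number at most $(1+o(1))\sqrt{n\log n}$.

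More generally, for $\log n\ll r\ll n$ we decompose $K_n$ into $r$ triangle-free graphs with independence number at most $(1+o(1))\max\{n/r,\,2r\log(n/r)\}$. This is asymptotically optimal for $r\le\sqrt{n/\log n}$, and optimal up to a factor of $2+o(1)$ in the rest of the range.

As an application, we show that the smallest minimum degree $s_r(K_3)$ of an $r$-Ramsey minimal graph for the triangle is at most $(2+o(1))r^2\log r$. We also prove $s_r(K_3)\ge(1-o(1))r^2\log r$. These bounds improve the constants $8/3$ and $1/4$ of Dunn and Liebenau.
\end{abstract}

\section{Introduction}
The Ramsey number $R(3,t)$ is the least $n$ for which every triangle-free graph on $n$ vertices has an independent set of size $t$. Its order of magnitude is $t^2/\log t$. The upper bound is due to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, and the best known constant in it to Shearer~\cite{Shearer}. The lower bound was proved by Kim~\cite{Kim} in 1995, and again by Bohman~\cite{Bohman} using the triangle-free process, whose exact analysis~\cite{BK,FGM} gave the constant $1/4$. In 2025 Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} reached $1/3$ by starting from a blow-up of a random graph. Hefty, Horn, King and Pfender~\cite{HHKP} then reached $1/2$ by overlaying two such blow-ups. In terms of the independence number, the current bounds are
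\begin{equation}\label{eq:single}
\bigl(1/\sqrt2-o(1)\bigr)\sqrt{n\log n}\le\min_G\alpha(G)\le(1+o(1))\sqrt{n\log n},
\end{equation}
where $G$ ranges over the triangle-free $n$-vertex graphs. The upper bound is conjectured to be sharp~\cite{CJMS}.

In this paper we show that the entire edge set of $K_n$ can be partitioned into triangle-free graphs which all attain the upper bound in~\eqref{eq:single}.

\subsection{Main result: decomposition into nearly optimal Ramsey $R(3,t)$ graphs}
A \emph{decomposition} of $K_n$ is a collection of spanning subgraphs whose edge sets partition $E(K_n)$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large $n$, there is a decomposition of $K_n$ into $\ceil{\sqrt{n/\log n}}$ triangle-free graphs $G_i$ with $\max_i\alpha(G_i)\le(1+\eps)\sqrt{n\log n}$.
\end{theorem}

Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{Fox} packed $\Theta(\sqrt n/\log n)$ edge-disjoint triangle-free graphs with independence number $O(\sqrt n\log n)$ into $K_n$. Guo and Warnke~\cite{GW} obtained the right order of magnitude. Their graphs cover at least $(1-\eps)\binom n2$ edges and have independence number at most $C_\eps\sqrt{n\log n}$, where $C_\eps\to\infty$ as $\eps\to0$. They conjectured~\cite[Section~1.1]{GW} that there is a complete decomposition with independence numbers $O(\sqrt{n\log n})$. Theorem~\ref{thm:main} proves this conjecture.

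The best previous constant is due to Dunn and Liebenau~\cite[Theorem~1.7]{DL}. They packed about $(\sqrt3/2)\sqrt{n/\log n}$ triangle-free graphs with independence number at most $(2/\sqrt3+o(1))\sqrt{n\log n}$, without requiring that all edges be used. They left open whether one can pack with no loss compared to~\eqref{eq:single}, and Theorem~\ref{thm:main} shows that one can. Any smaller constant in Theorem~\ref{thm:main} would improve the lower bound on $R(3,t)$ and refute the conjecture from~\cite{CJMS}.

\subsection{Application in Ramsey theory: $s_r(K_3)$ up to a factor of two}\label{sec:appl}
A graph is \emph{$r$-Ramsey minimal for $H$} if each $r$-colouring of its edges contains a monochromatic $H$, while no proper subgraph has this property. Let $s_r(H)$ be the smallest minimum degree of such a graph. This parameter goes back to Burr, Erd\H os and Lov\'asz~\cite{BEL}. Fox et al.~\cite{Fox} proved $s_r(K_3)=\Omega(r^2\log r)$, and Guo and Warnke~\cite{GW} proved an upper bound of the same order. Dunn and Liebenau~\cite{DL} extended this to all fixed cliques, and showed that $s_r(K_3)/(r^2\log r)$ lies between $1/4-o(1)$ and $8/3+o(1)$. We improve both constants.

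\begin{theorem}\label{thm:sr}
As $r\to\infty$, we have $(1-o(1))r^2\log r\le s_r(K_3)\le(2+o(1))r^2\log r$.
\end{theorem}

By~\cite[Theorem~1.5]{Fox}, $s_r(K_3)$ is the least $n$ for which there are edge-disjoint triangle-free graphs $G_1,\dots,G_r$ on $[n]$ such that $[n]$ \emph{cannot} be covered by sets $V_1,\dots,V_r$ with $V_i$ independent in $G_i$. Fix $\delta>0$ and put $n:=\ceil{(2+\delta)r^2\log r}$, so that $\sqrt{n/\log n}\sim\sqrt{1+\delta/2}\cdot r$. For small $\eps$ and large $r$, Theorem~\ref{thm:main} supplies $r$ such graphs with $\alpha(G_i)<n/r$. This proves the upper bound.

The lower bound is proved in Section~\ref{sec:lower}. The remaining factor of two would disappear if Shearer's bound could be doubled, see Remark~\ref{rem:shearer}.

\subsection{Main tool: decompositions with spare graphs}
Our construction works for a range of values of the number $r$ of graphs, and it also produces a few spare graphs. Set
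\[
\beta(n,r):=\max\{n/r,\ 2r\log(n/r)\}.
\]

\begin{theorem}\label{thm:tool}
For all $c,\eps>0$ and all sufficiently large $n$, the following holds with $\ell:=\ceil{\log_2n}$. If $c\sqrt{n/\log n}\le r\le n^{4/5}$, then there are
\begin{itemize}
\item[(a)] edge-disjoint triangle-free spanning subgraphs $G_1,\dots,G_{r+\ell}$ of $K_n$ with $\alpha(G_i)\le(1+\eps)\beta(n,r)$ for all $i$, and
\item[(b)] a decomposition of $K_n$ into triangle-free graphs $G_1^+,\dots,G_r^+$ with $G_i\subseteq G_i^+$ for all $i\le r$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows by taking $r=\ceil{\sqrt{n/\log n}}$, for which $\beta(n,r)\sim\sqrt{n\log n}$.

Each $G_i$ is a variant of the overlay of two blow-ups from~\cite{HHKP}. We also take from that paper the way triangles are destroyed, and the strategy of counting vertex sets according to their two projections. As in~\cite{DL}, we generate all the graphs at once by colouring pairs of blown-up vertices at random. There are two main new ingredients. The first is a partition of the edges into almost complete bipartite pieces, which lets the blow-ups share $K_n$ without loss. The second is an absorption argument for the leftover edges.

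\subsection{Organization of the paper}
In Section~\ref{sec:further} we extend Theorem~\ref{thm:main} to essentially every number of graphs. Section~\ref{sec:construction} describes the construction and reduces Theorem~\ref{thm:tool} to three lemmas, which are proved in Section~\ref{sec:analysis}. Section~\ref{sec:lower} can be read independently. Logarithms are natural unless a base is shown.

\subsection{Further results}\label{sec:further}
Let $h(n)$ be the least number of triangle-free graphs into which $K_n$ decomposes. Using bipartite graphs gives $h(n)\le\ceil{\log_2n}$. For $r\ge h(n)$, let $\alpha(n,r)$ be the minimum of $\max_i\alpha(G_i)$ over all decompositions of $K_n$ into $r$ triangle-free graphs. It is non-decreasing in $n$.

\begin{theorem}\label{thm:range}
For every $\eps>0$ there is $C>0$ such that $\alpha(n,r)\le(1+\eps)\beta(n,r)$ whenever $n\ge2$ and $Ch(n)\le r\le n/C$.
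\end{theorem}

The range is natural: no decomposition exists for $r<h(n)$, and $\alpha(n,r)=\Theta(n)$ for $r=\Omega(n)$ by Tur\'an's theorem. For lower bounds we recall Shearer's theorem~\cite{Shearer}: every triangle-free graph $G$ with $N$ vertices and average degree $d$ satisfies
\begin{equation}\label{eq:shearer}
\alpha(G)\ge Ng(d),\qquad\text{where}\quad g(d):=\frac{d\log d-d+1}{(d-1)^2}.
\end{equation}
Here $g$, extended continuously to $[0,\infty)$, is decreasing and convex. In any decomposition some $G_i$ has a neighbourhood of size at least $(n-1)/r$, and some $G_i$ has average degree at most $n/r$. Since neighbourhoods are independent, we obtain the following.

\begin{corollary}
If $h(n)\ll r\le\sqrt{n/\log n}$, then $\alpha(n,r)=(1+o(1))n/r$. If $h(n)\ll r\ll n$, then $1/2-o(1)\le\alpha(n,r)/\beta(n,r)\le1+o(1)$.
\end{corollary}

We expect that $\alpha(n,r)\sim\beta(n,r)$ throughout this range, but we have not proved the matching lower bound when $r$ exceeds $\sqrt{n/\log n}$ by a constant factor or more.

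\begin{proof}[Proof of Theorem~\ref{thm:range} (assuming Theorem~\ref{thm:tool})]
It suffices to prove the bound $(1+O(\eps))\beta(n,r)$ for $\eps\le1/10$. By taking $C$ large we may assume that $r$, $r/h(n)$ and $n/r$ are large. Theorem~\ref{thm:tool} covers $\eps\sqrt{n/\log n}\le r\le n^{4/5}$, so two cases remain.

\emph{Case 1: $r<\eps\sqrt{n/\log n}$.} Put $N:=\ceil{3r^2\log r}$, $t:=\ceil{n/N}$, $h:=h(t)$ and $r_0:=r-h$. Then $n\le Nt\le(1+\eps)n$, $h\le\eps r$ and $\beta(N,r_0)=N/r_0$. Apply Theorem~\ref{thm:tool} to $(N,r_0)$ with $c=1/2$, and write $k:=(1+\eps)N/r_0$. Decompose $K_t$ into triangle-free graphs $B_1,\dots,B_h$. For $j\le h$, let $D_j:=G_{r_0+j}$ if $t\le N$, and $D_j:=G_j$ if $t>N$.

On $[N]\times[t]$, let $F_j$ be the Cartesian product of $D_j$ and $B_j$. Thus $(u,x)(v,y)\in F_j$ if either $x=y$ and $uv\in D_j$, or $u=v$ and $xy\in B_j$. These $h$ graphs are edge-disjoint and triangle-free, satisfy $\alpha(F_j)\le tk$, and cover all pairs with $u=v$. For $i\le r_0$, let $F_i'$ consist of the remaining pairs $(u,x)(v,y)$ with $uv\in G_i^+$. Together the $F_j$ and $F'_i$ decompose $K_{Nt}$ into $r$ triangle-free graphs.

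If $t\le N$, then $F_i'$ contains the full blow-up of $G_i$, so $\alpha(F_i')\le tk$. If $t>N$, then $F_i'$ contains all pairs with $uv\in G_i$ and $x\ne y$. Given an independent set of $F'_i$, the first coordinates that occur at least twice in it are therefore independent in $G_i$, so $\alpha(F_i')\le tk+N$. In both cases $\alpha(n,r)\le t(k+1)=(1+O(\eps))n/r$.

\emph{Case 2: $r>n^{4/5}$.} Put $d:=n/r<n^{1/5}$, choose a prime $t\in[n/d^2,2n/d^2]$, and let $N:=\ceil{n/t}\le t$. Write $r=\sum_{a\in\FF_t}r_a$ with integers $r_a$ satisfying $|r_a-r/t|<1$. Since $N=\Theta(d^2)$ and $r_a=\Theta(d)$, Theorem~\ref{thm:tool} gives $\alpha(N,r_a)\le(1+O(\eps))\cdot2(r/t)\log d$.

Use the vertex set $W\times\FF_t$, where $W\subseteq\FF_t$ has size $N$. For each slope $a$, place such a decomposition on each of the $t$ disjoint lines $\{(u,au+b):u\in W\}$, using the same $r_a$ colours on all of them. This gives $r$ triangle-free colour classes with independence number at most $(1+O(\eps))2r\log d$. They partition the pairs that lie in no column $\{u\}\times\FF_t$. Finally, colour the pairs in each column with $h(t)\le r$ of the existing colours, avoiding monochromatic triangles inside the column. In any one colour a vertex has at most one neighbour in each other column, so no monochromatic triangle appears.
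\end{proof}

\section{The construction: random colouring of cells}\label{sec:construction}
We now turn to Theorem~\ref{thm:tool}, and fix $c>0$ and $\eps\in(0,1/10]$. It suffices to construct the required graphs on some set of $(1-o(1))n$ vertices. Indeed, we can then apply this with $\ceil{(1+\eps)n}$ and $c/2$ in place of $n$ and $c$, restrict to $n$ vertices, and rescale $\eps$.

\subsection{Details of the construction}\label{sec:details}
The parameters used below are specified in Section~\ref{sec:parameters}. For now, $\eta$ is a small constant, $s$ is a power of $\log n$, and $M$ is slightly larger than the independence number we aim for.

\paragraph{The frame.} Take $L=\floor{n/M}$ disjoint \emph{blocks} of $M$ vertices, and make the following independent choices.
\begin{itemize}
\item For each $j\in[4]$, split each block uniformly at random into sets of size $s$, called \emph{$j$-fibres}. Fibres with different indices $j$ are regarded as distinct.
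\item Give each unordered pair of (possibly equal) blocks a uniformly random \emph{default} in $[4]$.
\item For each $j$, declare each pair of distinct $j$-fibres \emph{active} with probability $\eta$.
\end{itemize}
A pair of vertices $uv$ is \emph{separated} if no fibre contains both. In that case it joins two $j$-fibres for each $j\in[4]$. If exactly one of these four pairs of fibres is active, then the \emph{type} of $uv$ is the corresponding $j$. Otherwise its type is the default of the blocks containing $u$ and $v$. Pairs that are not separated have no type.

Next we delete both vertices of each pair that lies in two fibres, and restrict everything to the remaining vertex set $V$. Thus distinct fibres share at most one vertex. The set of all pairs of type $j$ between two given $j$-fibres is called a \emph{cell}, provided it is non-empty. The cells partition the separated pairs. We call this whole structure the \emph{frame}.

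\paragraph{One graph.} We call $\{1,2\}$ and $\{3,4\}$ the two \emph{palettes}. Given a frame, a palette and a probability $p$, \emph{choose} each cell whose type is in the palette independently with probability $p$. Let $H(p)$ be the union of the chosen cells. Two fibres are \emph{adjacent} if they are joined by a chosen cell, and $N(w)\subseteq V$ denotes the union of the fibres adjacent to the fibre $w$. We obtain $G(p)$ from $H(p)$ by deleting every edge that lies inside some $N(w)$.

The graph $G(p)$ is triangle-free. Indeed, any triangle of $H(p)$ has two edges $xu,xv$ of the same type $j$. Then $u,v\in N(w)$ for the $j$-fibre $w$ containing $x$, so $uv$ is deleted.

\paragraph{All graphs at once.} Assign $\floor{r/2}$ of the colours $1,\dots,r$, together with the \emph{spare} colours $r+1,\dots,r+\ell$, to the first palette. Assign the other $\ceil{r/2}$ colours to the second. In each palette, call $r'=o(r)$ of the non-spare colours \emph{absorbing}. Each cell independently receives a random colour of its palette. Every absorbing colour has probability $p_-$, and the other colours share the remaining probability equally. Let $H_i$ be the union of the cells of colour $i$, and let $G_i\subseteq H_i$ be given by the deletion rule above. The pairs left over by one palette will be given absorbing colours of the \emph{other} palette.

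\subsection{Pseudo-random intuition: three constraints}
This subsection is informal and is not used in the proofs. A typical colour has $p\approx2/r$, and each type occupies about a quarter of all pairs. Suppose that we aim for independence number less than $k$.

First, a generic $k$-set meets about $k^2/4$ cells of a palette. The first moment calculation thus asks for $k>4\log(n/r)/p\approx2r\log(n/r)$.

Second, if $w$ is a $1$-fibre and $w'$ is a $2$-fibre, then $N(w)\cup N(w')$ is almost independent. The defaults ensure that most of the pairs lie in nearly complete cells, so that $|N(w)|\approx pn/4$. This asks for $k>pn/2\approx n/r$. If types were assigned to pairs independently, then $N(w)$ would be four times as large. On the other hand, with defaults alone a set inside a few blocks might see only one type. The active pairs repair this, and a small density $\eta$ suffices because such sets are few.

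Third, two vertices have no common neighbour in $H(p)$ with probability at least about $\exp(-p^2n/8)$. The first two constraints allow $p^2n/8$ to be slightly less than $\log(n/r)\le(1+o(1))\log r$. Each leftover pair can then be inserted into $r^{\Omega(\eps)}$ colours. So completing the decomposition imposes no further condition on $k$.

\subsection{Definitions and parameters}\label{sec:parameters}
Set
\begin{gather*}
\eta:=\eps/100,\qquad \theta:=\eta(1-\eta)^3,\qquad \Lambda:=\log(n/r),\qquad k:=\ceil{(1+\eps)\beta(n,r)},\\
s:=\ceil{\log^{12}n},\qquad \kappa:=\ceil{e^{\sqrt{\log n}}},\qquad M:=s\kappa k,\qquad L:=\floor{n/M},\\
p_-:=4(1+\eta)\Lambda/k,\qquad p_+:=(2+\eta)/r,\qquad D:=(1/2+6\eta)n/r,\qquad r':=\ceil{r/\log n}.
\end{gather*}
In Sections~\ref{sec:construction}--\ref{sec:analysis}, asymptotic notation refers to $n\to\infty$. It may depend on $c$ and $\eps$, but is uniform in everything else. Since $c\sqrt{n/\log n}\le r\le n^{4/5}$, we have $\Lambda=\Theta(\log n)$ and $k=\Theta(r\log n)$, as well as
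\begin{equation}\label{eq:basic}
p_\pm k=\Theta(\log n),\qquad p_+^2n=O(\log n),\qquad n^{1/6}\le L\le\min\{k/\kappa,\,e^\Lambda\},\qquad k-2D\ge\eps k/2 .
\end{equation}
Moreover $p_-\le\frac{1+\eta}{1+\eps}\cdot\frac2r$, and each non-absorbing colour has probability $(2+o(1))/r$. So all colours have probabilities in $[p_-,p_+]$.

For $S\subseteq V$, let $f_j(S)$ be the number of $j$-fibres that meet $S$. Given a palette $\{j,j'\}$, put
\[
\phi(S):=f_j(S)+f_{j'}(S)-|S|.
\]
We call $S$ \emph{spread} if it has at most $k/\kappa$ vertices in each block. For $A,B\subseteq V$, let $e_j(A,B)$ count the ordered pairs $(u,v)\in A\times B$ for which $uv$ has type $j$.

\subsection{Main technical results: pseudo-randomness and absorption}
\begin{lemma}[Frame]\label{lem:frame}
There is a frame with $|V|=(1-o(1))n$ such that the following hold for both palettes and all $j\in[4]$.
\begin{itemize}
\item[(F1)] Every $S$ with $|S|\le k$ has $\phi(S)\ge-o(k)$. For every $t$, at most $\exp(t\Lambda+o(k\log n))$ such sets have $\phi(S)\le t$.
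\item[(F2)] If $|A|,|B|\le k$, then $e_j(A,B)\ge\theta|A||B|-o(k^2)$. If $A$ and $B$ are also spread, then $e_j(A,B)\ge|A||B|/4-o(k^2)$.
\item[(F3)] Each fibre is joined by cells to at most $(1/4+2\eta)n/s$ other fibres.
\item[(F4)] For $u\ne v$, there are at most $(1/8+9\eta)n$ vertices $x$ such that $ux$ and $vx$ have the two different types of the palette.
\end{itemize}
\end{lemma}

We fix such a frame, so that only the cell colours remain random. The next two lemmas apply to either palette.

\begin{lemma}[Independence]\label{lem:indep}
If $p_-\le p\le p_+$, then $\P(\alpha(G(p))\ge k)\le n^{-\omega(1)}$.
\end{lemma}

\begin{lemma}[Absorption]\label{lem:absorb}
Let $U$ be a fixed graph on $V$ with maximum degree at most $n/\log^8n$. Suppose that no edge of $U$ lies in a cell or inside a fibre of the given palette. Let $\tilde H_1,\dots,\tilde H_{r'}$ be independent copies of $H(p)$, where $p:=p_-/(1-r'p_-)$. Then, with probability $1-o(1)$, the edges of $U$ can be partitioned into graphs $U_1,\dots,U_{r'}$ such that no triangle of $\tilde H_i\cup U_i$ contains an edge of $U_i$.
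\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tool}]
Colour the cells as in Section~\ref{sec:details}. The graphs $G_1,\dots,G_{r+\ell}$ are edge-disjoint and triangle-free. By Lemma~\ref{lem:indep}, with probability $1-o(1)$ they all satisfy $\alpha(G_i)\le k-1\le(1+\eps)\beta(n,r)$.

The \emph{leftover} of a palette consists of the edges of $H_i\setminus G_i$ for its colours $i$, all edges of its spare colours, and all pairs inside its fibres. The two leftovers and $G_1,\dots,G_r$ partition $\binom V2$. The leftover of one palette has no edge in a cell or inside a fibre of the other palette, and it is independent of the colouring of the other palette.

If $uv\in H_i\setminus G_i$, then for some fibre $w$ three distinct cells have colour $i$: the cell containing $uv$, and the cells joining $w$ to the fibres of $u$ and of $v$. A palette has at most $2n/s$ fibres. By~\eqref{eq:basic}, the expected size of a leftover is therefore at most
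\[
n^2\bigl(r\cdot p_+^3\cdot2n/s+\ell p_+\bigr)+ns=O(n^2/\log^{11}n).
\]
Call a vertex \emph{bad} for a leftover if its degree there exceeds $n/\log^8n$. By Markov's inequality, with probability $1-o(1)$ there are only $o(n)$ bad vertices.

Condition on the colouring of one palette, and let $U$ be its leftover with all edges at its bad vertices removed. Reveal the absorbing colours of the other palette one at a time. A cell that is still uncoloured receives the $i$th of them with probability $p_-/(1-(i-1)p_-)\le p_-/(1-r'p_-)$. We can hence couple their colour classes $H_i$ with independent graphs $\tilde H_i\supseteq H_i$ as in Lemma~\ref{lem:absorb}. With probability $1-o(1)$ the lemma distributes $U$ among these colours so that each $G_i\cup U_i$ is triangle-free. The same holds with the palettes interchanged.

Fix an outcome in which all these events occur. Put $G_i^+:=G_i\cup U_i$ for the absorbing colours, and $G_i^+:=G_i$ for the other $i\le r$. After deleting the bad vertices, we have the required graphs on $(1-o(1))n$ vertices.
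\end{proof}

\subsection{Tools}
We use the following standard inequalities, see, e.g.,~\cite{JLR}. If $X$ is a sum of independent $[0,b]$-valued variables and $\E X\le\mu$, then the Chernoff bounds state that
\[
\P(X\ge t)\le(e\mu/t)^{t/b}\quad(t\ge\mu),\qquad \P(X\ge(1+\delta)\mu)\le e^{-\delta^2\mu/(3b)}\quad(0\le\delta\le1).
\]
If $X$ is a function of independent variables, the $i$th of which can change it by at most $c_i$, then the bounded differences inequality gives $\P(X\le\E X-t)\le\exp(-2t^2/\sum_ic_i^2)$. Finally, let $\cP$ be a family of $2$-element sets of cells, and let $\xi$ be the number of ordered pairs of distinct intersecting members. If cells are chosen independently with probability $p$, then the inequalities of Harris and Janson give
\begin{equation}\label{eq:janson}
(1-p^2)^{|\cP|}\le\P(\text{no member of $\cP$ has both cells chosen})\le\exp(-p^2|\cP|+p^3\xi).
\end{equation}
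We also use a counting lemma from~\cite[Section~2.5]{GW}.

\begin{lemma}\label{lem:overlap}
Let $A_1,\dots,A_m$ be subsets of a $k$-set with $|A_i|\ge z>0$ and $|A_i\cap A_j|\le y$ for $i\ne j$. If $z\ge\sqrt{4ky}$, then $\sum_i|A_i|\le2k$.
\end{lemma}

\section{Analyzing the construction}\label{sec:analysis}
We prove Lemma~\ref{lem:frame} in Section~\ref{sec:frame}, Lemma~\ref{lem:indep} in Sections~\ref{sec:degrees}--\ref{sec:indep}, and Lemma~\ref{lem:absorb} in Section~\ref{sec:absorb}. We write \emph{wvhp} for `with probability $1-n^{-\omega(1)}$'.

\subsection{The frame: projections and types}\label{sec:frame}
\begin{proof}[Proof of Lemma~\ref{lem:frame}]
The expected number of pairs lying in two fibres is at most $6L\binom M2(s/M)^2=o(n)$. So $|V|=(1-o(1))n$ with probability $1-o(1)$. Properties (F1)--(F4) survive the deletion of vertices, and we show that they hold with probability $1-o(1)$ before the deletion.

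\emph{Property (F1).} Let $S$ be a fixed $m$-set inside a block, where $1\le m\le k$. For $1\le a\le m$,
\[
\P(f_j(S)=a)\le\binom{M/s}{a}\Bigl(\frac{as}M\Bigr)^m\le e^m\Bigl(\frac{ms}M\Bigr)^{m-a}.
\]
Thus the expected number of $m$-sets $S$ in a given block with $\phi(S)=\varphi$ is at most
\[
\Bigl(\frac{eM}m\Bigr)^m\cdot m\cdot e^{2m}\Bigl(\frac{ms}M\Bigr)^{m-\varphi}\le(e^4s)^m\Bigl(\frac{\kappa k}m\Bigr)^{\varphi}.
\]
There are $O(n^2)$ choices of the palette, the block, $m$ and $\varphi\in[-m,m]$. By Markov's inequality, with probability $1-o(1)$ each of these counts is at most
\begin{equation}\label{eq:blockcount}
n^3(e^4s)^m(\kappa k/m)^{\varphi}.
\end{equation}
Assume this, and let $S$ be any set of size at most $k$. Let $m_i$ and $\varphi_i$ be the size and the $\phi$-value of its intersection with the $i$th block, so that $\phi(S)=\sum_i\varphi_i$. If $\varphi_i<0$, then~\eqref{eq:blockcount} gives $1\le n^3(e^4s)^{m_i}\kappa^{\varphi_i}$. Hence
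\[
\sum_{i:\,\varphi_i<0}|\varphi_i|\le\frac{3L\log n+k\log(e^4s)}{\log\kappa}=o(k).
\]
So $\phi(S)\ge-o(k)$, and $\sum_i\varphi_i^+\le\phi(S)+o(k)$, where $\varphi^+:=\max\{\varphi,0\}$. For $\varphi\le m$ we have
\[
(\kappa k/m)^{\varphi}\le\kappa^mL^{\varphi^+}\max\{1,k/(Lm)\}^m\le\kappa^me^{\Lambda\varphi^+}e^{k/L}.
\]
There are at most $n^{2L}$ sequences $(m_i,\varphi_i)_{i\le L}$. Multiplying~\eqref{eq:blockcount} over the blocks, we find that the number of sets with $\phi(S)\le t$ is at most
\[
n^{5L}(e^5s\kappa)^ke^{\Lambda(t+o(k))}=\exp(t\Lambda+o(k\log n)).
\]

\emph{Property (F2).} Consider a set of $x\ge1$ blocks and a set of $y\ge1$ blocks. By the bounded differences inequality, with probability at least $1-n^{-4(x+y)}$ at least
\[
xy/4-2\sqrt{xy(x+y)\log n}
\]
of the $xy$ ordered pairs have default $j$. By a union bound we may assume this for all such sets and all $j$.

Let $d_j(A,B)$ count the pairs in $A\times B$ whose blocks have default $j$. Suppose that $A,B$ are spread and have size at most $k$. For $1\le i\le k/\kappa$, let $x_i$ be the number of blocks with at least $i$ vertices of $A$, and define $y_i$ similarly for $B$. Then $\sum_ix_i=|A|$, and $\sum_i\sqrt{x_i}\le k/\sqrt\kappa$ by Cauchy--Schwarz; likewise for $B$. Summing the bound above over all pairs of these level sets gives
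\[
d_j(A,B)\ge\frac{|A||B|}4-2\sqrt{\log n}\sum_{i,i'}\bigl(x_i\sqrt{y_{i'}}+y_{i'}\sqrt{x_i}\bigr)\ge\frac{|A||B|}4-4k^2\sqrt{\frac{\log n}\kappa}.
\]
Now condition on the fibres and defaults, and take any $A,B$ of size at most $k$. At most $4sk$ pairs in $A\times B$ are not separated, so
\[
\E e_j(A,B)\ge\theta|A||B|+(1-4\theta)d_j(A,B)-4sk.
\]
The variable $e_j(A,B)$ depends on the activity of at most $4k^2$ pairs of fibres, each of which changes it by at most $2s^2$. It therefore falls more than $k^2/\log n$ below its mean with probability $n^{-\omega(k)}$. A union bound over $A,B$ proves (F2).

\emph{Properties (F3) and (F4).} Since $L\ge n^{1/6}$, the Chernoff bounds show that wvhp the following hold. Each fibre lies in at most $(\eta+o(1))n/s$ active pairs. Each block has any given default with at most $(1/4+o(1))L$ blocks. For any two (possibly equal) blocks, at most $(1/8+o(1))L$ blocks have the two different types of a given palette as their defaults with them.

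A cell of type $j$ requires default $j$ or an active pair of $j$-fibres, which gives (F3). Each vertex lies in at most $(4\eta+o(1))n$ pairs whose type differs from the default, which gives (F4).
\end{proof}

\subsection{Degrees and codegrees}\label{sec:degrees}
For the rest of Section~\ref{sec:analysis} the frame is fixed. By symmetry we work with the palette $\{1,2\}$, and all fibres and cells belong to this palette.

\begin{lemma}\label{lem:degrees}
Let $p\le p_+$. Then wvhp every fibre $w$ is adjacent to at most $D/s$ fibres, and for all fibres $w'\ne w$ and all blocks $B$ we have
\[
|N(w)|\le D,\qquad |N(w)\cap N(w')|\le s\log^2n,\qquad |N(w)\cap B|\le\kappa^2 .
\]
\end{lemma}
\begin{proof}
Each assertion follows from the Chernoff bounds. By (F3), the expected number of fibres adjacent to $w$ is at most $(1/2+5\eta)n/(rs)$, and $n/(rs)\ge n^{1/6}$. This gives the bounds $D/s$ and $D$. Next expose the cells at $w'$, and suppose that $|N(w')|\le D$. At most $2D$ fibres meet $N(w')$, and $w'$ is not among them. They are adjacent to $w$ independently with probability at most $p$. Since $pD=O(\log n)$, wvhp at most $\log^2n$ of them are adjacent to $w$. Finally, the expected number of fibres in $B$ adjacent to $w$ is at most $p\kappa k=O(\kappa\log n)$, so wvhp $|N(w)\cap B|\le s\kappa\log^2n\le\kappa^2$.
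\end{proof}

\subsection{Deleted edges inside large sets}
Let $I\subseteq V$ have size $k$. A fibre $w$ is \emph{heavy} for $I$ if $|N(w)\cap I|>k/\log n$, and \emph{light} otherwise. A cell, chosen or not, is \emph{spoilt} for $I$ if it contains a pair inside $N(w)\cap I$ for some light $w$. Put
\[
m_0:=k\log n/\sqrt{\log\log n}.
\]

\begin{lemma}\label{lem:spoilt}
Let $p\le p_+$. Then wvhp, for every $k$-set $I$, at most $m_0$ chosen cells are spoilt for $I$.
\end{lemma}

We first bound the number of all spoilt cells, dividing the fibres by the size of $N(w)\cap I$ as in~\cite[Section~3]{HHKP}.

\begin{claim}\label{cl:spoilt}
Let $p\le p_+$. Then wvhp, for every $k$-set $I$, at most $3k^2/\log n$ cells are spoilt for $I$.
\end{claim}
\begin{proof}
A fixed set of at most $3k$ fibres spans $O(k\log n)$ chosen cells in expectation. By the Chernoff bounds and a union bound, wvhp every such set spans at most $k\log^2n$ chosen cells. We use this property together with the conclusion of Lemma~\ref{lem:degrees}.

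Given $I$, let $\Phi$ be the set of the at most $2k$ fibres meeting $I$. Let $W$ be the set of fibres outside $\Phi$ that are adjacent to more than $\log^2n$ members of $\Phi$. Then $|W|<k$, since otherwise $\Phi$ and $k$ members of $W$ would span too many chosen cells. Writing $x_w:=|N(w)\cap I|$, we deduce that $\sum_{w\in\Phi\cup W}x_w\le2sk\log^2n$.

Let $z:=2\sqrt{ks}\log n$. The fibres in $\Phi\cup W$ with $x_w<z$ spoil at most $z\cdot2sk\log^2n\le k^2/\log n$ cells. By Lemma~\ref{lem:overlap}, the numbers $x_w$ that are at least $z$ sum to at most $2k$. So the light fibres with $x_w\ge z$ spoil at most $\sum\binom{x_w}2\le k^2/\log n$ cells.

It remains to consider the fibres outside $\Phi\cup W$. Here we fix $I$ and use no conditioning. For $w\notin\Phi$, let $R_w$ be the number of separated pairs in $N(w)\cap I$ if $w\notin W$, and let $R_w:=0$ otherwise. These variables depend on disjoint sets of cells, so they are independent. Each is at most $s^2\log^4n$, and
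\[
\sum_w\E R_w\le(2n/s)\,k^2p^2=O(k^2/\log^{11}n).
\]
Hence $\P(\sum_wR_w\ge k^2/\log n)\le n^{-\omega(k)}$, and a union bound over $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spoilt}]
Let $\cC$ be the set of chosen cells. Mark each member of $\cC$ independently with probability $1/2$, and let $\cC'$ consist of the unmarked members. Let $\mathcal B$ be the event that, for some $k$-set $I$, at least $m:=m_0/16$ marked cells are spoilt for $I$ \emph{with respect to $\cC'$}, that is, when only the cells of $\cC'$ count as chosen.

The set $\cC'$ is a binomial random set of density $p/2$, so Claim~\ref{cl:spoilt} applies to it. Conditional on $\cC'$, the other cells are marked independently with probability $p/(2-p)\le p$. Since $pk=O(\log n)$,
\[
\P(\mathcal B)\le n^{-\omega(1)}+n^k\Bigl(\frac{3epk^2}{m\log n}\Bigr)^m\le n^{-\omega(1)}+n^ke^{-\Omega(m\log\log n)}=n^{-\omega(1)}.
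\]

Conversely, fix an outcome of $\cC$ and a set $I$ for which more than $m_0$ chosen cells are spoilt. Each of these cells contains a pair $uv$ inside $N(w)\cap I$ for some light $w$. With probability $1/8$ the cell is marked, while the two cells joining $w$ to the fibres of $u$ and $v$ are unmarked. It is then spoilt with respect to $\cC'$, because removing cells keeps $w$ light. A $[0,1]$-valued random variable with mean at least $1/8$ is at least $1/16$ with probability at least $1/16$. Hence $\P(\mathcal B\mid\cC)\ge1/16$. So the lemma fails with probability at most $16\P(\mathcal B)=n^{-\omega(1)}$.
\end{proof}

\subsection{Independent sets}\label{sec:indep}
By a \emph{triple} we mean a sequence $T=(X,Y,Z)$ of disjoint vertex sets whose union $S$ has size at most $k$. Let $c(T)$ be the number of cells that contain a pair from $\binom S2\setminus\bigl(\binom X2\cup\binom Y2\bigr)$. We call $T$ \emph{deficient} if at most $m_0$ of these cells are chosen.

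\begin{lemma}\label{lem:triples}
Let $p\le p_+$. Then wvhp every deficient triple $T$ with union $S$ satisfies
\begin{equation}\label{eq:deficient}
p\,c(T)\le\phi(S)\Lambda+o(k\log n),
\end{equation}
and, if $S$ lies within at most $\kappa$ blocks, also $p\,c(T)=o(k\log n)$.
\end{lemma}
\begin{proof}
Let $\lambda:=(\log\log n)^{1/4}$. Since $p\,c(T)=O(k\log n)$, the exponential Markov inequality gives
\[
\P(T\text{ is deficient})\le\exp\bigl(\lambda m_0-(1-e^{-\lambda})p\,c(T)\bigr)=\exp\bigl(-p\,c(T)+o(k\log n)\bigr).
\]
For each integer $t\in[-k,k]$, by (F1) at most $3^k\exp(t\Lambda+o(k\log n))$ triples have $\phi(S)=t$. At most $3^kL^\kappa(e\kappa M/k)^k=e^{o(k\log n)}$ triples lie within $\kappa$ blocks. Both assertions follow from union bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Assume the conclusions of Lemmas~\ref{lem:degrees}, \ref{lem:spoilt} and~\ref{lem:triples}, and suppose that $I$ is an independent $k$-set of $G(p)$. Note that $pk=\Theta(\log n)$. By a \emph{heavy neighbourhood} we mean a set $N(w)$ with $w$ heavy for $I$. By Lemma~\ref{lem:overlap} there are at most $2\log n$ heavy fibres, so only $o(k)$ vertices lie in two heavy neighbourhoods.

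We make two observations. First, let $(X,Y,Z)$ be a triple with union $S\subseteq I$. \emph{If each heavy neighbourhood meets $S$ in a subset of $X$ or in a subset of $Y$, then the triple is deficient.} Indeed, a chosen cell counted by $c(X,Y,Z)$ contains an edge of $H(p)$ inside $I$ that lies in no heavy neighbourhood. This edge was deleted, so the cell is spoilt. Second, call a set a \emph{$j$-transversal} if its vertices lie in distinct $j$-fibres. Distinct pairs of type $j$ inside a $j$-transversal lie in distinct cells.

\emph{Step 1: most of $I$ is spread.} Let $J$ be the part of $I$ in those blocks that contain more than $k/\kappa$ vertices of $I$. There are at most $\kappa$ such blocks. Let $J'$ be $J$ with all heavy neighbourhoods removed, so that $|J\setminus J'|\le2\kappa^3\log n=o(k)$. The triple $(\emptyset,\emptyset,J')$ is deficient, so $c(\emptyset,\emptyset,J')=o(k^2)$ by Lemma~\ref{lem:triples}. For $j=1,2$, applying (F2) to a maximal $j$-transversal in $J'$ gives
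\[
c(\emptyset,\emptyset,J')\ge\theta f_j(J')^2/2-o(k^2).
\]
Thus $f_1(J')$ and $f_2(J')$ are $o(k)$. Since $\phi(J')\ge-o(k)$, it follows that $|J|=o(k)$.

Let $S$ be obtained from $I\setminus J$ by removing the vertices in two heavy neighbourhoods. Then $S$ is spread and $|S|=k-o(k)$. Let $X$ and $Y$ be the parts of $S$ in the neighbourhoods of heavy $1$-fibres and heavy $2$-fibres, respectively. Let $Z:=S\setminus(X\cup Y)$, and write $x,y,z$ for the sizes of $X,Y,Z$.

\emph{Step 2: $x,y\le D+o(k)$.} By Lemma~\ref{lem:degrees},
\begin{equation}\label{eq:smallproj}
f_1(X),\ f_2(Y)\le2\log n\cdot D/s=o(k).
\end{equation}
Let $X^*$ be a maximal $2$-transversal in $X$, and $Y^*$ a maximal $1$-transversal in $Y$. By~\eqref{eq:smallproj} and (F1), we have $|X^*|=x-o(k)$ and $|Y^*|=y-o(k)$.

The heavy neighbourhoods partition $X^*$ into parts of size at most $D$. Distribute these parts greedily into two sets $X',X''$ whose sizes differ by at most $D$. The triple $(X',X'',\emptyset)$ is deficient, and $\phi(X^*)=f_1(X^*)=o(k)$. So (F2) and~\eqref{eq:deficient} give
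\[
\theta|X'||X''|-o(k^2)\le e_2(X',X'')\le c(X',X'',\emptyset)=o(k^2).
\]
One of $X',X''$ therefore has size $o(k)$, and so $x\le D+o(k)$. The same argument applies to $y$. By~\eqref{eq:basic} we obtain $z\ge\eps k/2-o(k)$.

\emph{Step 3: counting the cells of $(X,Y,Z)$.} Extend $Y^*$ to a maximal $1$-transversal in $Y\cup Z$. This adds a set $Z_1\subseteq Z$, of size $a$ say. Similarly, extend $X^*$ to a maximal $2$-transversal in $X\cup Z$ by adding a set $Z_2\subseteq Z$ of size $b$. Since $S$ is spread, (F2) gives
\begin{equation}\label{eq:cells}
c(X,Y,Z)\ge e_1(Y^*,Z_1)+\tfrac12e_1(Z_1,Z_1)+e_2(X^*,Z_2)+\tfrac12e_2(Z_2,Z_2)\ge Q/4-o(k^2),
\end{equation}
where $Q:=ya+xb+(a^2+b^2)/2$. By~\eqref{eq:smallproj} we have $f_1(S)\le y+a+o(k)$ and $f_2(S)\le x+b+o(k)$. Hence
\begin{equation}\label{eq:phiS}
-o(k)\le\phi(S)\le a+b-z+o(k).
\end{equation}
In particular $a+b\ge\eps k/3$, so $Q=\Omega(k^2)$. Since $0\le a,b\le z$, we also have
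\begin{equation}\label{eq:key}
(a+b-z)|S|\le\frac{ab}z(x+y+z)\le xb+ya+ab\le Q.
\end{equation}
The triple $(X,Y,Z)$ is deficient. Inserting \eqref{eq:cells}--\eqref{eq:key} into~\eqref{eq:deficient} yields
\[
\Bigl(\frac p4-\frac\Lambda{|S|}\Bigr)Q\le o(k\log n).
\]
But $p/4\ge(1+\eta)\Lambda/k$, so the left-hand side is at least $(\eta-o(1))\Lambda Q/k=\Omega(k\log n)$. This is a contradiction.
\end{proof}

\subsection{Absorbing the leftover edges}\label{sec:absorb}
Each colour will be offered a very sparse random set of leftover edges, so sparse that the offers rarely conflict. We use independent coins to even out the probabilities, an idea borrowed from the stabilization mechanism of~\cite{GW,AKS97}.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Consider a single copy $H$ of $H(p)$, and note that $p=(1+o(1))p_-$. Call $e=uv\in U$ \emph{open} if $u$ and $v$ have no common neighbour in $H$. For each vertex $x$ such that $ux$ and $vx$ both lie in cells, form the set of these two cells. They are distinct, because $u$ and $v$ share no fibre. Let $\cP_e$ be the family of $2$-sets so obtained. Then $e$ is open exactly when no member of $\cP_e$ has both cells chosen. By~\eqref{eq:janson},
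\[
\P(e\text{ is open})\ge q_e:=(1-p^2)^{|\cP_e|}.
\]

A member whose two cells have the same type $j$ is determined by the $j$-fibre of $x$. So (F4) gives $|\cP_e|\le(1/8+9\eta)n+2n/s$. Multiplying the two terms in the definition of $\beta(n,r)$ gives $k^2\ge2(1+\eps)^2n\Lambda$. Hence
\[
\log(1/q_e)\le(1+72\eta+o(1))\frac{p_-^2n}8\le(1+72\eta+o(1))\frac{(1+\eta)^2}{(1+\eps)^2}\Lambda\le\frac\Lambda{1+\eps}.
\]
Since $\Lambda\le(1+o(1))\log r$, we conclude that $q_e\ge q:=(\log^3n)/r$.

Next consider three vertices, no two of which share a fibre, and let $F$ be a set of two or three edges of $U$ among them. We claim that
\begin{equation}\label{eq:joint}
\P(\text{all $e\in F$ are open})\le2\prod_{e\in F}q_e.
\end{equation}
A given cell lies in at most $2s$ members of any $\cP_e$, since $x$ must belong to one of its two fibres. Now suppose that a member lies in two of the families $\cP_e$ with $e\in F$. Then each of the three vertices lies in a fibre of one of its two cells. So one of these cells joins the fibres of two of the three vertices, and there are at most six such cells. It follows that $\cP:=\bigcup_{e\in F}\cP_e$ has $\sum_{e\in F}|\cP_e|-O(s)$ members and $O(ns)$ intersecting pairs. As $sp^2$, $nsp^3$ and $np^4$ are all $o(1)$, inequality~\eqref{eq:janson} implies~\eqref{eq:joint}.

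Now \emph{offer} each $e\in U$ independently with probability $q/q_e$. Call $e$ a \emph{candidate} if it is offered and open, which happens with probability at least $q$. \emph{Accept} a candidate if it lies in no triangle of the graph formed by $H$ and all the candidates.

Suppose that a candidate $uv$ lies in such a triangle $uvx$. Since $uv$ is open, at least one of $ux,vx$ is a candidate. No two of $u,v,x$ share a fibre, because each of the three pairs lies in $U$ or in a cell. By~\eqref{eq:joint}, all three pairs are candidates with probability at most $2q^3$. Being open is a decreasing event, so Harris's inequality and~\eqref{eq:joint} show that the probability that $uv,ux$ are candidates and $vx\in H$ is at most $2pq^2$. Since $p\le q$, for each $uv\in U$ we obtain
\[
\P(uv\text{ is accepted})\ge q-\frac n{\log^8n}\bigl(4pq^2+2q^3\bigr)\ge q\Bigl(1-\frac{6n}{r^2\log^2n}\Bigr)\ge\frac q2 .
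\]

Run this experiment independently for $\tilde H_1,\dots,\tilde H_{r'}$. The probability that some edge of $U$ is never accepted is at most $n^2e^{-qr'/2}\le n^2e^{-(\log^2n)/2}=o(1)$. If every edge is accepted at least once, place each edge in $U_i$ for the first $i$ at which it is accepted. This partition has the required property.
\end{proof}

\section{The lower bound on $s_r(K_3)$}\label{sec:lower}
As in~\cite{Fox,DL}, we remove one independent set per colour. The difficulty is that the unused colours might become denser as vertices are removed. We prevent this by splitting the colours into random groups in advance.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sr}]
Fix $\eps\in(0,1)$, let $r\to\infty$, and put $n:=\floor{(1-\eps)r^2\log r}$. Let $G_1,\dots,G_r$ be edge-disjoint triangle-free graphs on a common set of at most $n$ vertices. By the reformulation in Section~\ref{sec:appl}, we must cover the vertices using one independent set of each colour. By the bound $s_r(K_3)=\Omega(r^2\log r)$ of~\cite[Theorem~1.1]{Fox}, there is a constant $\delta\in(0,\eps/4)$ such that any $\ceil{\eps r/3}$ colours can cover any set of at most $\delta n$ vertices. Let $T$ be a constant integer that is large in terms of $\eps$ and $\delta$.

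As long as an unused colour has an independent set of at least $r^{3/2}$ uncovered vertices, use it to cover that set. This uses $o(r)$ colours. On the remaining vertex set $V'$, every unused colour has maximum degree less than $r^{3/2}=o(n)$, since neighbourhoods are independent.

Assign the unused colours independently and uniformly to $T$ groups. Let $A_i$ be the adjacency matrix of $G_i[V']$. For a group $\Gamma$, consider the symmetric matrix
\[
B:=\sum_{i\text{ unused}}\bigl(\mathbf 1_{\{i\in\Gamma\}}-1/T\bigr)A_i .
\]
Expand $\E\operatorname{tr}(B^4)$ as a sum over closed walks of length four. Each walk contributes at most one, and a walk whose steps have four different colours contributes zero. Any other walk can be rotated so that its third step has the colour of its first or second step. Hence $\E\operatorname{tr}(B^4)\le4\cdot n^3\cdot2r^{3/2}=o(n^4)$. We may therefore fix the groups so that each has $(1+o(1))r/T$ colours and each of the matrices $B$ has spectral norm $o(n)$. Then
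\begin{equation}\label{eq:group}
\sum_{i\in\Gamma}2e(G_i[S])\le|S|^2/T+o(n^2)\qquad\text{for all groups $\Gamma$ and all $S\subseteq V'$}.
\end{equation}

We claim that any group can cover at least $m:=(1-\delta)r^2(\log r)/T$ vertices of any $S\subseteq V'$ with $|S|\ge\delta n$. Use its colours in turn, each removing a maximum independent set from what is left of $S$. Suppose that fewer than $m$ vertices are removed in total. Then at least $N:=|S|-m$ vertices remain at all times, so by~\eqref{eq:shearer} colour $i$ removes at least $Ng(2e(G_i[S])/N)$ vertices. By Jensen's inequality and~\eqref{eq:group}, the total removed is at least
\[
(1-o(1))\frac rT\cdot N\cdot g\Bigl((1+o(1))\frac{|S|^2}{rN}\Bigr)=(1-o(1))\Bigl(\frac N{|S|}\Bigr)^2\frac{r^2\log r}T .
\]
For large $T$ this exceeds $m$, a contradiction that proves the claim.

Consequently, after using at most $n/m+1\le(1-\eps/2)T$ groups, fewer than $\delta n$ vertices are uncovered. At least $\eps r/3$ colours are still unused, and they cover the rest by the choice of $\delta$.
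\end{proof}

\begin{remark}\label{rem:shearer}
The proof uses only that the function $g$ in~\eqref{eq:shearer} is decreasing and convex, with $g(d)\sim(\log d)/d$. If~\eqref{eq:shearer} holds for some decreasing convex function with $g(d)\sim2(\log d)/d$, which is the independence ratio of sparse random graphs, then the same proof gives $s_r(K_3)=(2+o(1))r^2\log r$.
\end{remark}

\end{document}
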